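\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}

\title{A sharp moment condition for tightness of the interface\\ of the one-dimensional contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the supercritical contact process on $\Z$ with two types of infection, the first of which can displace the second. Initially the two types occupy complementary half-lines, and $\rho_t$ is the size of the interface between them at time $t$. The infection kernel $p$ is symmetric and irreducible, but otherwise arbitrary. We prove that $\{\rho_t\}$ is tight if and only if $p$ has a finite second moment. In that case $\rho_t$ converges in distribution, its moments of order $q$ are bounded if and only if $p$ has a finite moment of order $q+2$, and its tails are uniformly exponential if and only if $p$ has an exponential moment. Tightness was previously known for kernels of finite range.
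\end{abstract}

\section{Introduction}

This paper identifies the symmetric infection kernels for which the supercritical contact process on $\Z$ has a tight interface. Tightness was conjectured by Cox and Durrett \cite{CD} and proved for kernels of finite range by Andjel, Mountford, Pimentel and Valesin \cite{AMPV}. We remove the restriction on the range and find the exact condition that replaces it.

Let $p$ be a probability on $\Z\setminus\{0\}$. Throughout, $p$ is symmetric and irreducible, the latter meaning that its support has greatest common divisor $1$. (A reducible kernel gives several independent processes.) In the contact process with parameter $\lambda$, an infected site $x$ recovers at rate $1$ and infects $y$ at rate $\lambda p(y-x)$.

We use the Harris construction on $\Z\times\mathbb R$. It consists of independent Poisson processes of \emph{marks}: recovery marks at rate $1$ at each site, and arrows from $x$ to $y$ at rate $\lambda p(y-x)$. A \emph{path} moves forward in time, avoids recovery marks, and makes finitely many jumps, all along arrows. We write $(x,s)\to(y,t)$ if a path joins these points, and then call $(y,t)$ a \emph{descendant} of $(x,s)$ and $(x,s)$ an \emph{ancestor} of $(y,t)$. For $A\subset\Z$, put
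\[
\eta^A_t=\{y: A\times\{0\}\to(y,t)\},\qquad \eta^0_t=\eta_t^{\{0\}}.
\]
The law of the marks is invariant under translations, under reflection of space, and under reversal of both time and arrows. The last property is called duality. Let $\theta=\P(\eta^0_t\ne\varnothing\ \forall t)$ and $\lambda_c=\inf\{\lambda:\theta>0\}$. We always assume that $\lambda>\lambda_c$.

Write $\eta_t=\eta_t^{(-\infty,0]}$ and $\bar\eta_t=\eta_t^{\Z}$. Define $\chi_t(x)$ to be $1$ on $\eta_t$, $2$ on $\bar\eta_t\setminus\eta_t$ and $0$ elsewhere. This is the grass--bushes--trees process, in which type 1 (trees) can invade sites of type 2 (bushes), but not conversely. As in \cite{AMPV}, let
\[
r_t=\sup\eta_t,\qquad l_t=\inf(\bar\eta_t\setminus\eta_t),\qquad \rho_t=r_t-l_t,\qquad \rho_t^\pm=\max\{\pm\rho_t,0\}.
\]

\begin{theorem}\label{main}
The family $\{\rho_t\}_{t\ge0}$ is tight if and only if $\sum_z z^2p(z)<\infty$.
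\end{theorem}

\begin{theorem}\label{second}
Suppose that $\sum_z z^2p(z)<\infty$.
\begin{enumerate}
\item[(i)] As $t\to\infty$, $\chi_t(r_t+\cdot)$ converges in distribution, and $\rho_t$ converges in distribution to a finite random variable $\rho_\infty$.
\item[(ii)] For every $q>0$,
\[
\sum_z|z|^{q+2}p(z)<\infty\iff\sup_t\E|\rho_t|^q<\infty\iff\E|\rho_\infty|^q<\infty.
\]
\item[(iii)] There are $c,C>0$ with $\sup_t\P(|\rho_t|>k)\le Ce^{-ck}$ for all $k$ if and only if $\sum_ze^{a|z|}p(z)<\infty$ for some $a>0$.
\end{enumerate}
\end{theorem}

The second moment has a simple heuristic explanation. The right edge jumps by $k$ at a rate of order $\bar p(k)=\sum_{z\ge k}p(z)$. If the infection spreads linearly, the resulting gap takes a time of order $k$ to close, and $\sum_k k\bar p(k)$ is comparable to the second moment. When this moment is infinite, one can no longer count on linear spread, and the proof of necessity has to allow for this.

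The closest earlier works are \cite{AMPV} and the paper of Andjel, Mountford and Valesin \cite{AMV}. The latter describes the stationary distributions of the finite-range process seen from $r_t$ and proves convergence to them, so Theorem \ref{second}(i) is new only for unbounded range. Interfaces of the multitype contact process without priority are studied, also for bounded range, in \cite{V,MV,AV}. For the voter model, Cox and Durrett proved tightness under a third moment assumption. Belhaouari, Mountford and Valle \cite{BMV} showed that a second moment suffices, and that tightness fails if some moment of order less than $2$ is infinite; see also \cite{SS}, and \cite{SSY} for the biased voter model.

The proof has four parts. Section \ref{S2} treats $\{\rho_t^+\}$. We first show that supercriticality persists when long arrows are deleted. This makes the descendancy barriers of \cite{AMPV,MS} available. As in \cite{AMPV}, we place barriers along the trajectory of the right edge. Long arrows can jump over them, so we also follow the ancestors of each site backwards until they are caught by a barrier. Section \ref{S3} shows that $\bar\eta_t$ has positive density near the random point $r_t$, which handles $\{\rho_t^-\}$. Section \ref{S4} proves convergence by a coupling, and Section \ref{S5} contains the lower bounds. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\lambda$, $p$ and the order of the moment under consideration.

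\section{Tightness of $\{\rho_t^+\}$}\label{S2}

From here until the end of Lemma \ref{lower}, we assume that $\sum_z|z|p(z)<\infty$.

\subsection{Truncation}

We adapt the block construction of Bezuidenhout and Grimmett \cite{BG}. Long-range versions are due to Grimmett and Hiemer \cite[Section 7]{GH} and to Bethuelsen and Namugera \cite{BN}. In dimension one, the truncation theorem of \cite{BN} is stated for symmetric kernels comparable to a power of $|z|$, and for kernels that are $O(|z|^{-\alpha})$ with $\alpha>3$. We need all kernels with a finite first moment. The additional observation is that a regularity condition on the tail is only required along one sequence of scales, and the first moment supplies such a sequence.

Given integers $n$ and $L$, say that $(x,s)$ \emph{seeds} $(y,t)$ if every point of $(y+[-n,n])\times\{t\}$ is reached from $(x+[-n,n])\times\{s\}$ by a path inside $x+[-6L,6L]$.

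\begin{lemma}\label{block}
For every $\varepsilon\in(0,1)$ there are $n,L$ and $h>0$ such that:
\begin{enumerate}
\item[(i)] for each $t\in[h/2,h]$, with probability at least $1-\varepsilon$, $(0,0)$ seeds a point of $[0,2L]\times\{t\}$;
\item[(ii)] with probability at least $1-\varepsilon$, $(0,0)$ seeds a point of $[L,6L]\times[0,h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) \emph{Choice of the constants.} Let $\delta=\varepsilon^2/4$. By ergodicity, we can choose $n$ so that $\eta^{[-n,n]}$ dies out with probability less than $\delta^3/3$. Every large integer is a sum of positive elements of the support of $p$. Hence there are $b\ge n$ and $a>0$ with the following property, where $M=b+n$. With probability at least $a$, a point $(y,t)$ \emph{sprouts}, meaning that it reaches all of $(y+b+[-n,n])\times\{t+1\}$ by paths inside $[y,y+M]$. Choose $N$ such that
\begin{equation}\label{N}
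(1-a)^{N/(2M+2)}\le\delta,\qquad \exp\Bigl(-\frac{aN}{4+4\lambda(M+1)}\Bigr)\le\delta .
\end{equation}
Put $\pi=e^{-4N}(1+\lambda)^{-N}$. Choose $T_0$ so that the event $\mathcal D$, that $\eta^{[-n,n]}$ is alive at time $T_0$ but eventually dies out, has probability less than $\pi\delta^3/3$.

Let $G(k)=\sum_{|z|>k}p(z)$. The sequence $2^iG(2^i)$ tends to zero, so $G(2^{i+1})\le G(2^i)/2$ for infinitely many $i$. We can therefore choose $L\ge M$ with
\begin{equation}\label{tail}
G(4L)\le G(2L)-G(4L),
\end{equation}
and so large that $\eta^{[-n,n]}$ leaves $[-L,L]$ by time $2T_0+1$ with probability less than $\delta^3/3$.

(B) \emph{Choice of the height.} Let $\xi_t$ be the set reached at time $t$ from $[-n,n]\times\{0\}$ by paths inside $[-L,L]$, and put
\[
\Phi_t^\pm=\lambda\int_0^t\sum_{x\in\xi_u}\ \sum_{y:\,L<\pm y\le5L}p(y-x)\,du .
\]
An arrow from $[-L,L]$ with length in $(2L,4L]$ lands in $\{L<|y|\le5L\}$. An arrow from $[-L,L]$ that lands in $\{|y|>5L\}$ has length greater than $4L$. Thus, by \eqref{tail}, given the marks inside $[-L,L]$, the number of arrows from $\xi$ to the complement of $[-L,L]$ up to time $t$ is Poisson with mean at most $2(\Phi_t^++\Phi_t^-)$.

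Let $\mathcal B_t=\{|\xi_t|\le N,\ \Phi_t^+\le N,\ \Phi_t^-\le N\}$. On $\mathcal B_t$, with conditional probability at least $\pi$, there is no such arrow and every site of $\xi_t$ recovers before emitting another arrow. So $\pi\,\P(\mathcal B_t,\ \xi_{T_0}\ne\varnothing)\le\P(\mathcal D)$ for $t\ge T_0$. Since $\P(\xi_{T_0}=\varnothing)<2\delta^3/3$, we obtain
\begin{equation}\label{allfail}
\P(\mathcal B_t)<\delta^3\qquad(t\ge T_0).
\end{equation}
The same reasoning gives $\P(|\eta_t^{[-n,n]}|\le N)<2\delta^3/3$ for $t\ge T_0$. Hence $\P(|\xi_t|\le N)<\delta^3$ for $t\in[T_0,2T_0+1]$. This last probability is continuous in $t$ and tends to $1$. Let $T$ be the first time after $T_0$ at which it equals $\delta$, and put $h=T+1\ge2(T_0+1)$.

By the Harris--FKG inequality, decreasing events are positively correlated. With symmetry and \eqref{allfail}, this gives $\delta\,\P(\Phi_T^+\le N)^2<\delta^3$, and also $\P(|\xi_t\cap[0,L]|\le N/2)^2\le\P(|\xi_t|\le N)$. Therefore
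\begin{equation}\label{two}
\P(\Phi_T^+\le N)<\delta,\qquad \P(|\xi_t\cap[0,L]|\le N/2)\le\sqrt\delta\quad(T_0\le t\le T).
\end{equation}

(C) \emph{Production of seeds.} If $|\xi_t\cap[0,L]|>N/2$, this set contains at least $N/(2M+2)$ sites at mutual distances greater than $M$. They sprout independently. By \eqref{N} and \eqref{two}, (i) holds at all times in $[T_0+1,T+1]\supset[h/2,h]$.

For (ii), condition on the marks inside $[-L,L]$ and suppose that $\Phi_T^+>N$. The tips of the arrows from $\xi$ into $(L,5L]\times[0,T]$ form a Poisson process of total mass $\Phi_T^+$, with intensity at most $\lambda$ at each site. Divide this rectangle into cells of $M+1$ sites and unit duration. Sort the cells into four classes according to the parities of their two indices. One class has mass greater than $N/4$. In a cell of mass $\mu\le\lambda(M+1)$, there is a first tip and it sprouts with probability at least
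\[
a(1-e^{-\mu})\ge \frac{a\mu}{1+\lambda(M+1)}.
\]
Within a class, these events use disjoint sets of marks. Now \eqref{N} and \eqref{two} give (ii).
\end{proof}

\begin{proposition}\label{trunc}
There is $R<\infty$ such that the contact process using only arrows of length at most $R$ is irreducible and supercritical. Moreover, for every finite $A\subset\Z$,
\begin{equation}\label{die}
\P(\eta^A\text{ dies out})\le Ce^{-c|A|}.
\end{equation}
\end{proposition}

\begin{proof}
We use two standard facts. First, for independent oriented site percolation on $\{(i,j):i+j\text{ even},\ j\ge0\}$ with density $p_0$ close to $1$, the probability that none of $k$ given sites of the bottom row starts an infinite open path is at most $Ce^{-ck}$ \cite[Section 10]{D}. Second, a Bernoulli sequence with a given finite range of dependence, and with means close enough to $1$, dominates an independent sequence of density $p_0$ \cite[Theorem 0.0]{LSS}.

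Apply Lemma \ref{block} at a parameter $\lambda'\in(\lambda_c,\lambda)$. Let
\[
Q_{i,j}=(20Li+[-6L,6L])\times\{21hj\}.
\]
From a point of $Q_{i,j}$ we steer to $Q_{i+1,j+1}$ as follows. Apply (ii), each time stopping at the first point seeded, until we are within distance $6L$ of $20L(i+1)$. This takes at most $20$ moves. The time that remains until $21h(j+1)$ lies in $[h,21h]$. Split it into at most $21$ equal parts with length in $[h/2,h]$. In each part, apply (i) or its mirror image so as to move towards $20L(i+1)$. We steer to $Q_{i-1,j+1}$ in the same way. By the strong Markov property, both procedures succeed with probability at least $1-82\varepsilon$. They use only marks within distance $32L$ of $20Li$, at times in $[21hj,21h(j+1)]$, and only arrows of length at most $12L$.

In each $Q_{i,j}$ that has been reached, choose one reached point, and call $(i,j)$ open if both procedures from that point succeed. Call $(i,j)$ open also if $Q_{i,j}$ has not been reached. Given the marks up to time $21hj$, the states in row $j$ have a range of dependence bounded by an absolute constant, and means at least $1-82\varepsilon$. For small $\varepsilon$, we thus dominate independent percolation of density $p_0$.

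Finally, some residue class modulo $40L$ contains at least $|A|/(40L)$ sites of $A$. These sprout independently with probability at least $a$. After a translation, those that sprout provide starting points in distinct sets $Q_{i,0}$ with $i$ even. This proves \eqref{die}, even at parameter $\lambda'$ and with arrows of length at most $12L$. Take $R\ge12L$ large enough for irreducibility.
\end{proof}

We fix this $R$. Arrows of length at most $R$, and paths that use only such arrows, are called \emph{short}. The \emph{short marks} are the short arrows and the recovery marks.

\subsection{Jumps of the right edge}

Let $X$ be an adapted, integer-valued c\`adl\`ag process. An arrow from $x$ to $y$ at time $u$, with $x\le X_{u-}<y$, has \emph{overshoot} $y-X_{u-}$. Whatever $X$ is, overshoots of size $i\ge1$ occur at rate $\lambda\bar p(i)$. Their sum $V_t$ over the times $(0,t]$ is therefore a compound Poisson process, of finite total rate, whose law does not depend on $X$.

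Letting $X$ jump to the tip of each such arrow, we see that the descendants of $(-\infty,x]$ advance beyond $x$ by at most a copy of $V_t$ up to time $t$. The mirror statement also holds. In particular, $r_t$ is finite. Unless otherwise stated we take $X=r$, so that
\begin{equation}\label{V}
r_u-r_t\le V_u-V_t\qquad(0\le t\le u).
\end{equation}
Define the nondecreasing function
\[
m(w)=\sum_{z>0}z\min\{z,w\}\,p(z).
\]
Since $\sum_i\bar p(i)\min\{i,w\}\le m(w)$, we have
\begin{equation}\label{markov}
\P(V_t>w)\le \E\min\{V_t,w\}/w\le\lambda t\,m(w)/w .
\end{equation}
If $[-D/2,0]$ survives, and its descendants advance by at most $D/2$ to the left up to time $t$, then $r_u\ge-D$ for $u\le t$. So \eqref{die} and \eqref{markov} give
\begin{equation}\label{sup}
\P\Bigl(\sup_{u\le t}|r_u|>D\Bigr)\le Ce^{-cD}+3\lambda t\,m(D)/D .
\end{equation}

Suppose now that $\sum|z|^{q+2}p(z)<\infty$ for some $q\ge0$. Then $\E V_1^{q+1}<\infty$. The theorem of Baum and Katz \cite{BK} (Spitzer's theorem when $q=0$) states that sums $S_n$ of i.i.d.\ variables with a finite moment of order $q+1$ satisfy $\sum_nn^{q-1}\P(|S_n-\E S_n|>\varepsilon n)<\infty$ for all $\varepsilon>0$. Fix $\gamma=1+2\E V_1$. As $V$ is nondecreasing, it follows that
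\begin{equation}\label{bk}
\sum_{w\in\{1,2,4,\dots\}}w^q\,\P(V_w>\gamma w)<\infty .
\end{equation}

\subsection{Good points and ancestors}

By Proposition \ref{trunc}, the following finite-range result applies to the short marks. It combines Lemma 2.6 and Proposition 2.7 of \cite{AMPV}, which build on \cite{MS}. Our $\beta$ is their $\bar\beta$, and $\sigma$ is the time at which the origin is found not to be expanding in their sense.

\begin{proposition}[\cite{AMPV}]\label{barrier}
There are $\beta\in(0,1)$ and a stopping time $\sigma\ge1$, determined by the short marks after time $0$, such that $\P(\sigma=\infty)>0$ and $\P(t<\sigma<\infty)\le Ce^{-ct}$. On $\{\sigma=\infty\}$ the following hold for all $s\ge0$:
\begin{enumerate}
\item[(i)] if $|z|\le\beta s$ and a short path joins $\Z\times\{0\}$ to $(z,s)$, then $(0,0)\to(z,s)$;
\item[(ii)] a short path joins $(0,0)$ to $(z,s)$ for some $z\ge\max\{0,\beta s-1\}$.
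\end{enumerate}
\end{proposition}

Call $(y,t)$ \emph{good} if $\sigma=\infty$ for the marks seen from $(y,t)$. By (ii),
\begin{equation}\label{advance}
(r_t,t)\text{ good}\quad\Longrightarrow\quad r_u\ge r_t+\max\{0,\beta(u-t)-1\}\quad\text{for all }u\ge t.
\end{equation}

\begin{lemma}\label{restart}
\begin{enumerate}
\item[(i)] For $t,w\ge0$, the probability that $(r_u,u)$ is good for no $u\in[t,t+w]$ is at most $Ce^{-cw}$.
\item[(ii)] There are random variables $0\le\tau\le\Delta$, with $\P(\tau>t)\le Ce^{-ct}$, such that $\eta^0_u\subset[-(\Delta-\tau),\Delta-\tau]$ for $u\le\tau$, and either $\eta^0_\tau=\varnothing$ or $(\max\eta^0_\tau,\tau)$ is good.
\item[(iii)] If $q\ge0$ and $\sum|z|^{q+2}p(z)<\infty$, then $\E\Delta^{q+1}<\infty$. If $p$ has an exponential moment, then so does $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_u=\max\eta^0_u$, with $X_u=0$ after extinction. Put $T_0=0$. If $T_i<\infty$, let $\sigma_i$ be the value of $\sigma$ seen from $(X_{T_i},T_i)$, and put $T_{i+1}=T_i+\sigma_i$. Given the past at time $T_i$, $\sigma_i$ has the law of $\sigma$. So the last finite term $\tau$ of $(T_i)$ is a sum of a geometric number of independent variables with exponential tails, and it has an exponential tail. The same construction, with $X=r$ and $T_0=t$, proves (i).

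Let $V^+$ be the overshoot process of $X$, and $V^-$ its mirror image for $\min\eta^0_u$. Then (ii) holds with $\Delta=\tau+V^+_\tau+V^-_\tau$.

For (iii), put $a=q+1$ and split $V^+=V^{\rm s}+V^{\ell}$ into the contributions of the short arrows and of the others. Condition on the past at time $T_i$ and on all the short marks. This determines $\sigma_i$. The increments of $V^\ell$ after $T_i$ are still those of a compound Poisson process with the same law, because its jump rates do not depend on $X$. Also $\E(V^\ell_t)^a\le Ct^a$ for $t\ge1$. Hence
\[
\E\bigl[(V^\ell_{T_{i+1}}-V^\ell_{T_i})^a;\ T_{i+1}<\infty\bigr]\le C\,\E[\sigma^a;\sigma<\infty]\,\P(T_i<\infty).
\]
The process $V^{\rm s}$ has bounded jumps. By Cauchy--Schwarz, the corresponding expectation for $V^{\rm s}$ is at most
\[
\P(T_i<\infty)\sum_{n\ge1}\bigl(\E(V^{\rm s}_n)^{2a}\bigr)^{1/2}\,\P(n-1<\sigma<\infty)^{1/2}\le C\,\P(T_i<\infty).
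\]
Since $\P(T_i<\infty)$ decays geometrically, Minkowski's inequality gives $\E(V^+_\tau)^a<\infty$. If $p$ has an exponential moment, use instead $\P(V^+_\tau>k)\le\P(\tau>\varepsilon k)+\P(V_{\varepsilon k}>k)$ with $\varepsilon$ small, and the Chernoff bound. The same arguments apply to $V^-$.
\end{proof}

Part (i) and \eqref{advance} show that $r_t\to\infty$ almost surely. Part (ii) gives
\begin{equation}\label{late}
\P(\eta^0_t\ne\varnothing,\ \eta^0\text{ dies out})\le\P(\tau>t)\le Ce^{-ct}.
\end{equation}

We now apply Lemma \ref{restart}(ii) to the ancestors of a point $(x,T)$, reversing space, time and arrows. This gives copies $\tau(x,T)$ and $\Delta(x,T)$ of $\tau$ and $\Delta$. Back to time $T-\tau(x,T)$, all ancestors lie within distance $\Delta(x,T)-\tau(x,T)$ of $x$. If there are ancestors at that time, then the leftmost one, say $x'$, is reached by a short path from $(-\infty,x']\times\{u\}$ for every earlier time $u$.

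The variable $\Delta(x,T)$ depends on the whole past, so we also need a local notion. For $k\le s$, call $(x,T)$ \emph{$(k,s)$-regular} if one of the following holds:
\begin{itemize}
\item it has no ancestor at time $T-k$;
\item it has an ancestor $(x',t')$, with $|x-x'|+T-t'\le k$, that is reached by a short path from $\Z\times\{T-s\}$.
\end{itemize}
This event depends only on the marks at times in $[T-s,T]$, and it contains $\{\Delta(x,T)\le k\}$.

\begin{lemma}\label{catch}
Let $x\in\bar\eta_T$.
\begin{enumerate}
\item[(i)] If $x+\Delta(x,T)\le0$, then $x\in\eta_T$.
\item[(ii)] Suppose that $(x,T)$ is $(k,s)$-regular, $(y,t)$ is good, $t\ge(T-s)^+$ and $|x-y|+k\le\beta(T-t)$. Then $(y,t)\to(x,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\tau(x,T)\ge T$, all ancestors at time $0$ lie in $(-\infty,0]$. Otherwise the site $x'$ above exists and satisfies $x'\le0$, so it is reached from $(-\infty,0]\times\{0\}$.

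(ii) We have $k\le T-t\le T$, so there is an ancestor at time $T-k$. The point $(x',t')$ in the definition of regularity satisfies $t'\ge t$ and
\[
|x'-y|\le|x-y|+k-(T-t')\le\beta(t'-t).
\]
It is reached by a short path from $\Z\times\{t\}$. Proposition \ref{barrier}(i) gives $(y,t)\to(x',t')\to(x,T)$.
\end{proof}

\subsection{Proof of tightness of $\{\rho_t^+\}$}

\begin{proof}[Proof of Theorem \ref{main} (First part)]
Assume that $\sum z^2p(z)<\infty$. Put $A=\gamma(4+4\gamma/\beta)$, choose an integer $B$ with $\beta(B-1)>2A+1$, and put $K=2A+(B+1)\gamma$. Fix $T\ge0$.

(A) \emph{The events at scale $w$.} For $w\in\{1,2,4,\dots\}$, let
\[
s=Bw,\qquad r^*=r_{(T-s)^+},\qquad I_j=[T-jw,T-(j-1)w]\cap[0,\infty)\quad(1\le j\le B+1).
\]
Let $\mathcal G_w$ be the event that:
\begin{enumerate}
\item[(a)] each $I_j$ of length $w$ contains a time $t_j$ such that $(y_j,t_j)=(r_{t_j},t_j)$ is good;
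\item[(b)] $V$ increases by at most $\gamma w$ on each $I_j$;
\item[(c)] $(x,T)$ is $(w,s)$-regular whenever $|x-r^*|\le Kw$.
\end{enumerate}
Since $r^*$ is independent of the marks at times in $[T-s,T]$, Lemma \ref{restart}(i) and a union bound give
\[
\P(\mathcal G_w^c)\le f(w):=C\bigl[e^{-cw}+\P(V_w>\gamma w)+w\,\P(\Delta>w)\bigr].
\]

(B) \emph{On $\mathcal G_w$, every $x\in\bar\eta_T$ with $x>-w$ and $Aw\le r_T-x\le2Aw$ belongs to $\eta_T$.} Take such an $x$. Then $r_T>(A-1)w>\gamma w$, so $T\ge w$ by (b) and \eqref{V}. Let $J=\min\{B,\lfloor T/w\rfloor\}$. Again by (b),
\begin{equation}\label{yj}
r_T-y_j\le j\gamma w\qquad(1\le j\le J).
\end{equation}
In particular $y_1\ge x$. Let $j$ be the largest index in $[1,J]$ with $y_j\ge x$. We claim that
\begin{equation}\label{close}
0\le y_j-x\le3\gamma w .
\end{equation}
If $j<J$, then $y_j-x<y_j-y_{j+1}\le2\gamma w$. If $j=J<B$, then $[0,t_J]\subset I_J\cup I_{J+1}$, so $y_j\le2\gamma w$, while $x>-w$. The case $j=B$ is impossible, because \eqref{advance} would give $r_T\ge x+\beta(B-1)w-1>x+2Aw$. This proves \eqref{close}.

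By \eqref{yj} and \eqref{close}, $Aw\le(j+3)\gamma w$, that is, $j-1\ge4\gamma/\beta$. Therefore
\[
\beta(T-t_j)\ge4\gamma w\ge|x-y_j|+w .
\]
Since $y_j\in\eta_{t_j}$, Lemma \ref{catch}(ii) gives $x\in\eta_T$, provided that $(x,T)$ is $(w,s)$-regular.

By (c), it remains to check that $|x-r^*|\le Kw$. We have $x\le r_T\le r^*+B\gamma w$. If $T\ge(B+1)w$, then \eqref{advance} and (b) give $r_T\ge y_{B+1}\ge r^*-\gamma w$, so $x\ge r^*-(2A+\gamma)w$. Otherwise $r^*\le\gamma w$, so $x>-w\ge r^*-(\gamma+1)w$. This proves (B).

(C) \emph{Summation over scales.} Let $w_0$ be a power of $2$. Suppose that $\mathcal G_w$ holds for all dyadic $w\ge w_0$, and that $\Delta(x,T)\le|x|$ for all $x\le-w_0$. By (B) and Lemma \ref{catch}(i), every $x\in\bar\eta_T$ with $r_T-x\ge Aw_0$ then belongs to $\eta_T$. Hence
\begin{equation}\label{upper}
\sup_T\P(\rho_T\ge Aw_0)\le\sum_{w\ge w_0,\ w\text{ dyadic}}f(w)+\sum_{n\ge w_0}\P(\Delta>n).
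\end{equation}
By \eqref{bk} and Lemma \ref{restart}(iii) with $q=0$, both series converge. So the right side tends to zero as $w_0\to\infty$.
\end{proof}

\section{Tightness of $\{\rho_t^-\}$}\label{S3}

The position $r_t$ is correlated with $\bar\eta_t$, so density estimates at deterministic positions do not apply directly near it. We compare $r_t$ with earlier positions of the edge, one time scale at a time. Let
\[
\bar\eta^{(s)}_t=\{x:\Z\times\{t-s\}\to(x,t)\}.
\]
These sets decrease in $s$, and $\bar\eta^{(t)}_t=\bar\eta_t$. Given $\delta_0>0$ and an integer $j\ge1$, let $\mathcal E(t,j)$ be the event that, with $W=[r_t-3j,r_t+3j]$:
\begin{itemize}
\item every interval of $j$ sites in $W$ contains at least $\delta_0j$ sites of $\bar\eta^{(j)}_t$;
\item $\bar\eta^{(j)}_t\cap W\subset\bar\eta_t$.
\end{itemize}

\begin{lemma}\label{env}
There are $\delta_0,\kappa>0$ such that, for all $t\ge0$ and $j\ge1$,
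\begin{equation}\label{env1}
\P(\mathcal E(t,j)^c)\le Ce^{-cj}+\P\bigl(|r_t-r_{(t-s)^+}|>e^{\kappa s}\text{ for some }s\in\{j,2j,4j,\dots\}\bigr).
\end{equation}
If $m(w)\le\sqrt w$ for all large $w$, then
\begin{equation}\label{env2}
\P(\mathcal E(t,j)^c)\le Ce^{-cj}.
\end{equation}
\end{lemma}

\begin{proof}
By duality and \eqref{die}, $\bar\eta^{(s)}_t$ misses a given finite set $A$ with probability at most $Ce^{-c|A|}$. For an interval $I$, sum this over the subsets of size $\lceil(1-\delta_0)|I|\rceil$. If $\delta_0$ is small, we get the first of the bounds
\[
\P\bigl(|\bar\eta^{(s)}_t\cap I|<\delta_0|I|\bigr)\le Ce^{-c_1|I|},\qquad
\P\bigl(x\in\bar\eta^{(s/2)}_t\setminus\bar\eta^{(s)}_t\bigr)\le Ce^{-c_1s},
\]
for some $c_1>0$. The second is \eqref{late} and duality. Both events depend only on the marks at times in $[t-s,t]$, so they are independent of $r_{(t-s)^+}$.

Put $\kappa=c_1/2$, and let $W_s$ be the set of sites within distance $e^{\kappa s}+3s$ of $r_{(t-s)^+}$. By a union bound, the following hold outside an event of probability $Ce^{-cj}$:
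\begin{itemize}
\item every interval of $j$ sites in $W_j$ contains at least $\delta_0j$ sites of $\bar\eta^{(j)}_t$;
\item $\bar\eta^{(s/2)}_t\cap W_s\subset\bar\eta^{(s)}_t$ for all $s\in\{2j,4j,\dots\}$.
\end{itemize}
Outside the event on the right of \eqref{env1}, $W\subset W_s$ for all $s\in\{j,2j,\dots\}$. Then every site of $\bar\eta^{(j)}_t\cap W$ belongs to all these sets $\bar\eta^{(s)}_t$, and hence to $\bar\eta_t$. This proves \eqref{env1}.

For \eqref{env2}, it suffices to show that $\P(|r_t-r_{(t-s)^+}|>e^{\kappa s})\le Ce^{-cs}$. If $t<2s$, this follows from \eqref{sup} with $D=e^{\kappa s}/2$. Let $t\ge2s$. Outside an event of probability $Ce^{-cs}$, there is $u\in[t-2s,t-s]$ with $(r_u,u)$ good. Then $r_t\ge r_u$, and \eqref{V} gives $|r_t-r_{t-s}|\le V_t-V_{t-2s}$. Now apply \eqref{markov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (Second part)]
If the second moment is finite, then $m$ is bounded and \eqref{env2} applies. On $\mathcal E(t,j)$, the interval $(r_t,r_t+j]$ contains a site of $\bar\eta_t$, which must be of type 2. Therefore
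\begin{equation}\label{minus}
\sup_t\P(\rho_t<-j)\le Ce^{-cj}.
\end{equation}
Together with \eqref{upper}, this proves that $\{\rho_t\}$ is tight.
\end{proof}

\section{Convergence}\label{S4}

In this section we assume that $\sum z^2p(z)<\infty$. The next lemma gives a long-range version of the break points of Kuczek \cite{K} and of Mountford and Sweet \cite{MS}.

\begin{lemma}\label{break}
With positive probability, $\eta^0_t\cap[0,\infty)=\eta_t\cap[0,\infty)\ne\varnothing$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $D^n_t=\eta_t^{(-\infty,n]}\setminus\eta_t^{[-n,n]}$. Call an arrow at time $t$ \emph{bad} if it goes from a negative site of $D^n_{t-}$ to $[0,\infty)$. Any path from $(-\infty,n]\times\{0\}$ to a point of $D^n$ stays in $D^n$. So if there is no bad arrow, then $D^n_t\cap[0,\infty)=\varnothing$ for all $t$. The compensator of the total number of bad arrows is
\[
\Lambda_n=\lambda\int_0^\infty\sum_{x<0}\ind\{x\in D^n_t\}\,\bar p(|x|)\,dt .
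\]
A given point has finitely many ancestors at time $0$, so $\ind\{x\in D^n_t\}\to0$ almost surely as $n\to\infty$. Let $\mathcal O$ be the event that $(0,0)$ is good. On $\mathcal O$, Lemma \ref{catch}(ii) with $k=\beta t/2$ and $s=t$ shows that $x\in D^n_t$ implies $|x|>\beta t/2$ or $\Delta(x,t)>\beta t/2$. Moreover,
\[
\int_0^\infty\sum_{x<0}\bar p(|x|)\bigl(\ind\{|x|>\beta t/2\}+\P(\Delta>\beta t/2)\bigr)dt
=\frac2\beta\sum_{i\ge1}\bar p(i)(i+\E\Delta)<\infty .
\]
By dominated convergence, $\E[\Lambda_n;\mathcal O]\to0$. Stopping when the compensator reaches $a>0$, we see that $\P(\text{some arrow is bad},\ \Lambda_n\le a)\le a$. Hence, for some $n$, with positive probability $\mathcal O$ holds and no arrow is bad. On that event,
\begin{equation}\label{agree}
\eta_t^{[-n,n]}\cap[0,\infty)=\eta_t^{(-\infty,n]}\cap[0,\infty)\ne\varnothing\qquad\text{for all }t\ge0 .
\end{equation}

Next, $[-n,n]\subset\eta^0_1\subset\eta_1\subset(-\infty,n]$ with positive probability. To see this, fix a finite sequence of arrows inside some interval $[-M,M]$ that carries the infection from $0$ to all of $[-n,n]$, and require the following:
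\begin{itemize}
\item these arrows occur in order before time $1/2$;
\item no other arrow goes from $(-\infty,M]$ to $(n,\infty)$ before time $1$ (such arrows have finite total rate);
\item the recovery marks in $[-M,M]\times[0,1]$ consist of one mark after time $1/2$ at each site of $(n,M]$.
\end{itemize}
The lemma follows by applying \eqref{agree} to the marks after time $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(i)]
Let $\sigma^*$ be the first time $t\ge1$ at which the property in Lemma \ref{break} fails. Take independent Harris constructions $H_0,H_1,\dots$, and put $S_0=0$ and $S_{i+1}=S_i+\sigma^*(H_i)$. Almost surely this sequence has a last finite term $S=S_{i^*}$.

Fix $h>0$. Start one copy of $\chi$ at time $0$ and another at time $-h$, the latter using independent marks until time $0$. During $[S_i,S_{i+1})$, each copy uses $H_i$, translated so that the origin is at that copy's right edge at time $S_i$. By the strong Markov property and translation invariance, both copies have the correct law.

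In the coordinates of $H_{i^*}$, both sets of type 1 sites at time $S$ contain $0$ and lie in $(-\infty,0]$. At all times $T\ge S+1$, they therefore agree on $[0,\infty)$ with the process $\eta_{T-S}$ built from $H_{i^*}$. In particular they have a common right edge, which does not depend on $h$ and tends to infinity.

Fix $j$. With probability tending to $1$ as $T\to\infty$, we have $T-S\ge j$ and the common edge is at least $3j$. In that case, within distance $3j$ of the edge, the copies have the same type 1 sites and the same set $\bar\eta^{(j)}$. By \eqref{env2}, outside an event of probability $Ce^{-cj}$, this last set coincides there with the set of infected sites in each copy. Thus the total variation distance $d_j(T,h)$ between the laws of $\chi_T(r_T+\cdot)$ and $\chi_{T+h}(r_{T+h}+\cdot)$ on $[-3j,3j]$ satisfies
\[
\limsup_{T\to\infty}\,\sup_{h>0}d_j(T,h)\le Ce^{-cj}.
\]
Since $d_j$ is nondecreasing in $j$, the left side is zero. So the laws converge on every finite window. On $\{|\rho_t|\le j\}$, the value of $\rho_t$ can be read from the window $[r_t-j,r_t+j]$. Tightness now implies that $\rho_t$ converges in distribution.
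\end{proof}

\section{Necessity of the moment conditions}\label{S5}

We create a large interface with a single long arrow. The time allowed for the gap to close is measured using the speed $m(D)$, where $D$ is a cutoff. This makes the argument independent of any regularity of $p$. Put $\varepsilon=\theta/(16\lambda)$.

\begin{lemma}\label{lower}
There are $k_0$ and $c_0>0$ with the following property. Let $k\ge k_0$ be an integer, $D\ge16k$ and $T\ge\varepsilon D/m(D)$. Suppose that
\begin{equation}\label{hyp}
\P(\rho_t\ge k)\le\tfrac14\quad\text{and}\quad\P(\mathcal E(t,j)^c)\le\tfrac14\qquad\text{for all }t\le T,\ j\ge k .
\end{equation}
Then
\begin{equation}\label{low}
\P(\rho_T\ge k)\ge\frac{c_0}{m(D)}\sum_{z\ge16k}z\min\{z,D\}\,p(z)\ge c_0\Bigl(1-\frac{m(16k)}{m(D)}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $z\ge16k$, put $j_z=\lfloor z/16\rfloor$ and $w_z=\lfloor\min\{z,D\}/16\rfloor$, so that $j_z\ge w_z\ge k$. Call an arrow from $x$ to $x+z$ at time $t$ a \emph{candidate} if
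\[
z\ge16k,\qquad 0\le T-t\le\varepsilon w_z/m(D),\qquad r_{t-}-2j_z<x\le r_{t-}-j_z .
\]
We do not require $x$ to be infected. So candidates occur at a deterministic rate, and their number $N'$ is Poisson with mean
\[
\mu=\frac{\lambda\varepsilon}{m(D)}\sum_{z\ge16k}j_zw_z\,p(z)\le1 .
\]

Consider a candidate, and write $r=r_{t-}$, $w=w_z$ and $U=\bar\eta_{t-}\cap(r+2w,r+3w]$. Note that $x+z>r+14w$. Call the candidate \emph{eligible} if $x\in\eta_{t-}$ and $|U|\ge\delta_0w$. Call it \emph{successful} if it is eligible and, at time $T$:
\begin{enumerate}
\item[(a)] the descendants of $(-\infty,r]\times\{t\}$ lie in $(-\infty,r+w]$;
\item[(b)] the descendants of $U\times\{t\}$ form a nonempty subset of $(r+w,r+4w]$;
\item[(c)] the descendants of $(x+z,t)$ form a nonempty subset of $[r+13w,\infty)$.
\end{enumerate}
Here we use the marks strictly after time $t$. If a candidate is successful, then $\eta_T$ is contained in the union of the sets in (a) and (c), and contains the latter. The sites in (b) are thus of type 2, and $\rho_T\ge9w\ge k$.

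Conditions (a)--(c) involve four bounds on the advance of a set of descendants. By \eqref{markov}, each fails with probability at most $\lambda(T-t)m(w)/w\le\lambda\varepsilon$. By \eqref{die} and the Markov property, an eligible candidate is therefore successful with conditional probability at least
\[
\theta-4\lambda\varepsilon-Ce^{-c\delta_0k}\ge\theta/2,
\]
if $k_0$ is large.

For fixed $t$ and $z$, the event $\{\rho_t<k\}\cap\mathcal E(t,j_z)\cap\mathcal E(t,w_z)$ has probability at least $1/4$, by \eqref{hyp}. On it, every site of $\bar\eta_t$ in $(-\infty,r_t-j_z]$ is of type 1. So at least $\delta_0j_z$ of the $j_z$ possible sources would give an eligible candidate. By the compensation formula, the number $N$ of successful candidates satisfies $\E N\ge\delta_0\theta\mu/8$. Since $N\le N'$, Cauchy--Schwarz gives
\[
\P(N\ge1)\ge\frac{(\E N)^2}{\E(N')^2}\ge\frac{(\delta_0\theta\mu/8)^2}{\mu+\mu^2}\ge c\mu .
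\]
(If $\mu=0$ there is nothing to prove.) As $j_zw_z\ge z\min\{z,D\}/1024$, this is the first inequality in \eqref{low}. The second holds because $\sum_{0<z<16k}z^2p(z)\le m(16k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (Third part)]
Suppose that $\sum z^2p(z)=\infty$.

First let $\sum|z|p(z)=\infty$, and fix $t>0$. The sum of $\bar p(1-x)$, over the sites $x\le0$ with no recovery mark in $[0,t]$, is almost surely infinite. So these sites send infinitely many arrows into $(0,\infty)$ by time $t$. Each site receives only finitely many. Infinitely many of the targets have no recovery mark in $[0,t]$, and hence $r_t=\infty$. Also $l_t<\infty$, since some positive site has no recovery mark and no incoming arrow in $[0,t]$. Thus $\rho_t=\infty$ almost surely.

Now let $\sum|z|p(z)<\infty$, and assume for contradiction that $\{\rho_t\}$ is tight. The first condition in \eqref{hyp} then holds for all large $k$. Note that $m(D)\to\infty$ as $D\to\infty$. There are two cases.

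(a) \emph{$m(w)\le\sqrt w$ for all large $w$.} By \eqref{env2}, the second condition in \eqref{hyp} holds for all large $k$ and all $T$. Given such a $k$, choose $D$ with $m(D)\ge2m(16k)$, and put $T=\varepsilon D/m(D)$. Then $\P(\rho_T\ge k)\ge c_0/2$.

(b) \emph{$m(D)>\sqrt D$ for arbitrarily large $D$.} For such a $D$, put
\[
T=\varepsilon D/m(D),\qquad k=\lceil\kappa^{-1}\log(2D)\rceil .
\]
By \eqref{sup}, we have $\sup_{u\le T}|r_u|\le D$ outside an event of probability $3/16+Ce^{-cD}$. Since $e^{\kappa s}\ge2D$ for $s\ge k$, \eqref{env1} gives the second condition in \eqref{hyp} when $D$ is large. Moreover,
\[
m(16k)\le16k\sum_{z>0}zp(z)=O(\log D)=o(m(D)).
\]
Again $\P(\rho_T\ge k)\ge c_0/2$.

In both cases $\sup_T\P(\rho_T\ge k)\ge c_0/2$ for arbitrarily large $k$, which contradicts tightness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(ii) and (iii)]
Suppose that $\sum|z|^{q+2}p(z)<\infty$ with $q>0$. Multiply \eqref{upper} by $w_0^q$ and sum over dyadic $w_0$. The result is at most
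\[
C\sum_{w\text{ dyadic}}w^qf(w)+C\sum_nn^q\,\P(\Delta>n),
\]
which is finite by \eqref{bk} and Lemma \ref{restart}(iii). With \eqref{minus}, this gives $\sup_t\E|\rho_t|^q<\infty$. The latter implies $\E|\rho_\infty|^q<\infty$ by Fatou's lemma. If $p$ has an exponential moment, then Lemma \ref{restart}(iii) and the Chernoff bound for $V_w$ show that the right side of \eqref{upper} is at most $Ce^{-cw_0}$. With \eqref{minus}, this gives the bound in (iii).

Conversely, by tightness and \eqref{env2}, condition \eqref{hyp} holds for all large $k$ and all $T$. Let $T\to\infty$ and then $D\to\infty$ in \eqref{low}. Since $m$ is bounded, we obtain
\[
\P(\rho_\infty\ge k)\ge c\sum_{z\ge16k}z^2p(z)\qquad\text{for all large }k .
\]
Multiplying by $k^{q-1}$ and summing shows that $\E|\rho_\infty|^q<\infty$ implies $\sum|z|^{q+2}p(z)<\infty$. Likewise, an exponential tail for $\rho_\infty$ forces an exponential tail for $p$.
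\end{proof}

\begin{remark}
When the first moment is finite and the second is infinite, we have shown that $\{\rho_t\}$ is not tight, but not that $\rho_t\to\infty$ in probability. We have also not treated asymmetric kernels. Symmetry is used in Lemma \ref{block}, in Proposition \ref{barrier} and in the two-sided bounds of Lemma \ref{lower}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AV} I. Alvarenga and D. Valesin. Interface for variants of the contact process. arXiv:2602.23149 (2026).
\bibitem{AMPV} E. Andjel, T. Mountford, L.P.R. Pimentel and D. Valesin. Tightness for the interface of the one-dimensional contact process. \emph{Bernoulli} \textbf{16} (2010) 909--925.
\bibitem{AMV} E. Andjel, T. Mountford and D. Valesin. Equilibrium of the interface of the grass-bushes-trees process. \emph{Bernoulli} \textbf{24} (2018).
\bibitem{BK} L.E. Baum and M. Katz. Convergence rates in the law of large numbers. \emph{Trans. Amer. Math. Soc.} \textbf{120} (1965) 108--123.
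\bibitem{BMV} S. Belhaouari, T. Mountford and G. Valle. Tightness for the interfaces of one-dimensional voter models. \emph{Proc. London Math. Soc.} \textbf{94} (2007) 421--442.
\bibitem{BN} S.A. Bethuelsen and F. Namugera. The truncation property and continuity for the long-range contact process on $\Z^d$. arXiv:2604.15753 (2026).
\bibitem{BG} C. Bezuidenhout and G. Grimmett. The critical contact process dies out. \emph{Ann. Probab.} \textbf{18} (1990) 1462--1482.
\bibitem{CD} J.T. Cox and R. Durrett. Hybrid zones and voter model interfaces. \emph{Bernoulli} \textbf{1} (1995) 343--370.
\bibitem{D} R. Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} \textbf{12} (1984) 999--1040.
\bibitem{GH} G. Grimmett and P. Hiemer. Directed percolation and random walk. In \emph{In and Out of Equilibrium}, Progr. Probab. \textbf{51}, Birkh\"auser (2002) 273--297.
\bibitem{K} T. Kuczek. The central limit theorem for the right edge of supercritical oriented percolation. \emph{Ann. Probab.} \textbf{17} (1989) 1322--1332.
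\bibitem{LSS} T.M. Liggett, R.H. Schonmann and A.M. Stacey. Domination by product measures. \emph{Ann. Probab.} \textbf{25} (1997) 71--95.
\bibitem{MS} T. Mountford and T. Sweet. An extension of Kuczek's argument to nonnearest neighbor contact processes. \emph{J. Theoret. Probab.} \textbf{13} (2000) 1061--1081.
\bibitem{MV} T. Mountford and D. Valesin. Functional central limit theorem for the interface of the symmetric multitype contact process. \emph{ALEA} \textbf{13} (2016) 481--519.
\bibitem{SS} A. Sturm and J.M. Swart. Tightness of voter model interfaces. \emph{Electron. Commun. Probab.} \textbf{13} (2008) 165--174.
\bibitem{SSY} R. Sun, J.M. Swart and J. Yu. Equilibrium interfaces of biased voter models. arXiv:1804.04342 (2018).
\bibitem{V} D. Valesin. Multitype contact process on $\Z$: extinction and interface. \emph{Electron. J. Probab.} \textbf{15} (2010) 2220--2260.
\end{thebibliography}

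\end{document}
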